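# The Nelson-Barr Mechanism, R Symmetry and Squark Non-degeneracy at Two Loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one loop corrections to quark masses through which squark non-degeneracy spoils the Nelson-Barr mechanism require R violation. They are negligible in a sufficiently split spectrum and absent in R-symmetric models. We show that the problem returns at two loops with no R violation at all. We compute the two loop θ of split supersymmetry for arbitrary squark masses, to leading order in the down-type Yukawa couplings. It is only about forty times smaller than the unsuppressed one loop effect. From the measured quark masses and mixings we derive a lower bound on the sensitivity to non-degeneracy, valid throughout the minimal Nelson-Barr model. We also give the order $\alpha_s^2$ result for Dirac gluinos.

---

The limit on the neutron electric dipole moment [1] requires the physical QCD angle θ to be below about $10^{-10}$, although the CKM phase is of order one. Of the three traditional explanations, a massless up quark conflicts with lattice results, and the axion [2] has not been found. The third is spontaneous CP violation. In the version of Nelson and Barr [3], mixing with heavy quarks makes the quark mass matrix complex while keeping its determinant real.

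Leigh, and Dine, Leigh and Kagan [4], showed that supersymmetry breaking undoes this arrangement at one loop, even if all soft terms are real. In particular, they found that the product of the left- and right-handed squark splittings must be below roughly $10^{-9}$. Later work confirmed the difficulty and turned to gauge mediation [5, 6, 7] or to quark-squark alignment [8].

There appears to be another escape, which needs no theory of flavor. The one loop correction to the quark masses is proportional to a Majorana gluino mass and to left-right squark mixing, and both violate R symmetry. Kribs, Poppitz and Weiner [9] observed that the correction vanishes in R-symmetric models, so that squark phases can enter the quark masses only at higher order. In split supersymmetry [10] it falls as the square of the ratio of gaugino to squark masses. Hor, Liu, Nakai and Otsuka [11] have recently used this suppression, together with a horizontal symmetry, to protect θ.

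In this paper we show that R symmetry by itself gives very little protection. For small fractional splittings $\delta_L$ and $\delta_R$ of the squark masses squared, and neglecting hypercharge, we find a contribution

$$
\theta\simeq\frac{2g_3^2g_2^2+\frac{4}{27}(\pi^2-9)g_3^4}{(16\pi^2)^2}\;
{\rm Im\,Tr}\left[Y_d^{-1}\delta_LY_d\,\delta_R\right]. \tag{1}
$$

It contains no gaugino mass, higgsino mass or $A$-term. It does not decouple, and it is enhanced by $m_b/m_d$. The full result is Eq. (16).

The graphs involved are implicit in the general two loop fermion self-energy, and two loop corrections proportional to left-right mixing have been studied [12]. To our knowledge the R-preserving contribution to θ has not been calculated before.

## 1. Spontaneous CP Violation with an R Symmetry

We use the model of Ref. [4], which is the supersymmetric form of the minimal model of Ref. [13]:

$$
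W=\mu\, q\bar q+\gamma^{ij}{\cal N}_i\,q\,\bar d_j+Q\,Y_0\,\bar d\,H_d+Q\,Y_u\,u\,H_u . \tag{2}
$$

All couplings and soft terms are real. CP is violated by the vector $w_j^*=\gamma^{ij}\langle{\cal N}_i\rangle/\mu$, at a scale far above the squark mass $\tilde m$.

The equation of motion of $q$ sets $\bar q=-w^\dagger\bar d$. The light antiquark superfields are therefore $d=Z^{1/2}\bar d$, with $Z=1+ww^\dagger$. Their Yukawa matrix and soft mass are

$$
Y_d=Y_0Z^{-1/2},\qquad
m_d^2=Z^{-1/2}\left(m_{\bar d}^2+m_{\bar q}^2\,ww^\dagger\right)Z^{-1/2}. \tag{3}
$$

The determinant of $Y_d$ is real. We write the squark mass terms as $\tilde Q^Tm_Q^2\tilde Q^*+\tilde d^\dagger m_d^2\tilde d+\tilde u^\dagger m_u^2\tilde u$. We call the eigenvalues of these three matrices $a_i$, $b_j$ and $c_k$.

Give the matter superfields R charge one, and give $H_{u,d}$ and ${\cal N}_i$ charge zero. Scalar masses, including the soft $H_uH_d$ term, then preserve R. Gaugino masses, the higgsino mass and $A$-terms violate it, and we take them to be negligible compared with $\tilde m$. One Higgs doublet $h$ is light. The other, $H$, has mass $m_A$:

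$$
H_d=h\cos\beta-H\sin\beta,\qquad H_u=\epsilon\,(h^*\sin\beta+H^*\cos\beta). \tag{4}
$$

We grant the mechanism its other requirements. Thus θ vanishes just above $\tilde m$, and the heavy fields have not given the gluino mass a phase.

We work to lowest order in the overall size of the down-type Yukawa couplings, keeping their ratios fixed. At this order, running down to $\tilde m$ multiplies $Y_d$ on the left by a real matrix and shifts $m_d^2$ by a multiple of the identity. It preserves the form of Eq. (3), so we take all parameters at the scale $\tilde m$.

At $Y_d=0$ the theory conserves CP, since an $SU(3)$ rotation of $d$ diagonalizes $m_d^2$. Quantities with no external $d$ field depend on $Y_d$ only at second order. The phases of the up quark masses, the gluino mass and the Higgs mixing are therefore $O(Y_d^2)$, as is any direct correction to the $G\tilde G$ term. Only the phase of the down quark determinant can survive.

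Let $\Gamma=Y_d+\Gamma_1+\Gamma_2+\dots$ be the loop expansion of the proper $Qdh$ vertex at zero momentum, divided by $\cos\beta$. Wave function factors are positive Hermitian matrices and do not change the phase of its determinant. Loops in the theory below $\tilde m$ multiply the Yukawa matrix on the left by a real matrix, and do not change it either. Hence

$$
\theta={\rm Im\,Tr}\left[Y_d^{-1}\Gamma_1\right]
+{\rm Im\,Tr}\left[Y_d^{-1}\Gamma_2-\tfrac12\left(Y_d^{-1}\Gamma_1\right)^2\right]+\dots \tag{5}
$$

Each graph is an integral of terms $X_LY_dX_R$. Here $X_L$ is a real matrix built from $m_Q^2$, $m_u^2$ and $Y_u$, and $X_R$ is a real function of $m_d^2$. The trace of $Y_d^{-1}X_LY_dX_R$ is real if either factor is a multiple of the identity. *Only terms in which both $X_L$ and $X_R$ are non-trivial contribute to θ.*

## 2. Two Loop Contributions to θ

The fermion vertices are

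$$
-{\cal L}=\sqrt2\,(\phi^\dagger t^A\psi)\lambda^A+\tfrac12W_{IJ}\psi_I\psi_J+{\rm h.c.},
$$

where the generators $t^A$ include the gauge couplings. There are no fermion masses and no cubic scalar couplings. Along the open fermion line these vertices alternate with their conjugates, so their number is odd. In Euclidean space a graph is the product of its Yukawa couplings, a factor $-i\gamma\cdot k/k^2$ for each fermion, $1/(k^2+m^2)$ for each scalar, and minus the coupling for each quartic vertex.

A gaugino exchanged between two legs $X,X'$ of the coupling $QdH_d$ gives a factor $2\,t_X\cdot t_{X'}$. We define

$$
\begin{aligned}
\kappa&=-t_Q\cdot t_d=\tfrac43g_3^2-\tfrac1{18}g'^2,\\
\kappa_L&=-t_Q\cdot t_{H_d}=\tfrac34g_2^2+\tfrac1{12}g'^2,\\
\kappa_R&=-t_d\cdot t_{H_d}=\tfrac16g'^2 .
\end{aligned} \tag{6}
$$

At one loop there are three flavor-dependent graphs. Two contain a gaugino, a higgsino and either $\tilde Q$ or $\tilde d$. The third contains $u$, $Q$ and the mixed propagator $\langle H_uH_d\rangle$, and its $SU(2)$ contraction supplies a minus sign. The two fermion propagators give $-1/k^2$ in each case. With $\ell(a)=\int ds/(s+a)$, and omitting multiples of $Y_d$,

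$$
16\pi^2\Gamma_1=2\kappa_L\,\ell(m_Q^2)\,Y_d+2\kappa_R\,Y_d\,\ell(m_d^2)
+\sin^2\!\beta\,\left[\ell(0)-\ell(m_A^2)\right]Y_uY_u^\dagger Y_d . \tag{7}
$$

No term has both factors non-trivial, so θ vanishes at one loop. This holds identically in the bare couplings, so renormalizing them affects θ only at three loops. Mixing of $h$ with $H$ multiplies a tree or one loop vertex by a real number, and also drops out.

We now list the two loop graphs. Adding a vector boson or a scalar self-energy to a one loop graph leaves one of $X_L$, $X_R$ trivial. The remaining graphs have either five vertices on the fermion line, or three vertices joined to a quartic coupling. Number the vertices starting from the external $Q$. For $X_R$ to be non-trivial, the last vertex must turn the external $d$ into a gaugino and a squark $\tilde d$.

With five vertices, there are four places where this squark can end.

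- At vertex 4 it makes the graph reducible.
- At vertex 1 the external $Q$ meets $Y_d$ directly, so $X_L$ is trivial.
- At vertex 2 it ends on a conjugate gaugino vertex. For $X_L$ to be non-trivial, vertex 1 must emit $\tilde Q$. This squark ends at vertex 4 or 3, giving graphs (a) and (c) below.
- At vertex 3 it ends on the coupling $\tilde dQ\tilde H_d$. Irreducibility puts $h$ at vertex 2 and joins 1 to 4. The fermion between 3 and 4 is $Q$ or $\tilde H_d$, giving graphs (b) and (d).

With three vertices, the first internal fermion must be $u$ or $\tilde H_u$, giving graphs (e) and (f). The quartic coupling is then the term $(\tilde u^\dagger Y_u^\dagger Y_d\tilde d)(H_u^\dagger H_d)$ in $|F_Q|^2$.

| Graph | Fermions along the line | Scalars, with the vertices they join | Position of $h$ |
|---|---|---|---|
| (a) | $Q,\lambda,d,Q,\lambda,d$ | $\tilde Q$ (1,4), $\tilde d$ (2,5) | 3 |
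| (b) | $Q,\lambda,\tilde H_d,Q,\lambda,d$ | $\tilde Q$ (1,4), $\tilde d$ (3,5) | 2 |
| (c) | $Q,\lambda,d,\tilde H_d,\lambda,d$ | $\tilde Q$ (1,3), $\tilde d$ (2,5) | 4 |
| (d) | $Q,u,Q,\tilde H_d,\lambda,d$ | Higgs (1,4), $\tilde d$ (3,5) | 2 |
| (e) | $Q,u,\lambda,d$ | $H_u,\tilde u,\tilde d$ from 1, 2, 3 | quartic |
| (f) | $Q,\tilde H_u,\lambda,d$ | $\tilde u,H_u,\tilde d$ from 1, 2, 3 | quartic |

Let $k$ and $l$ be the scalar momenta, with $s=k^2$ and $t=l^2$. The fermion line gives $k\cdot l/[st(k+l)^2]$ in (a), and $(k+l)\cdot l/[st(k+l)^2]$ in (b) and (d). Graph (c) is the mirror image of (b). The four-dimensional angular averages are

$$
\left\langle\frac{k\cdot l}{(k+l)^2}\right\rangle=-\frac{\min(s,t)}{2\max(s,t)},\qquad
\left\langle\frac{(k+l)\cdot l}{(k+l)^2}\right\rangle=\rho(t/s), \tag{8}
$$

where $\rho(z)=z/2$ for $z\le1$ and $\rho(z)=1-1/(2z)$ for $z\ge1$. All six graphs are thus expressed through three integrals:

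$$
\begin{aligned}
G(a,b)&=\int\frac{ds\,dt}{(s+a)(t+b)}\,\frac{\min(s,t)}{2\max(s,t)},\\
T(a,b)&=\int\frac{ds\,dt}{(s+a)(t+b)}\,\rho(t/s),\\
E(a,c,b)&=\int\frac{d^4k\,d^4l}{\pi^4}\,\frac{k\cdot l}{k^2l^2\,(k^2+a)\,((k-l)^2+c)\,(l^2+b)} .
\end{aligned} \tag{9}
$$

Since $\rho(z)+\rho(1/z)=1$,

$$
T(a,b)+T(b,a)=\ell(a)\,\ell(b). \tag{10}
$$

Graphs (b), (c) and (d) are one loop graphs with a corrected vertex, so their group factors are products of one loop factors. In (a) the gauginos are crossed, and commuting two generators gives

$$
(t^Bt^A)_Q\,(t^At^B)_d=\kappa^2-\tfrac12N_cC_F\,g_3^4=\kappa^2-2g_3^4 . \tag{11}
$$

The gauge factors in (e) and (f) are $2(\tfrac43g_3^2-\tfrac29g'^2)=2(\kappa-\kappa_R)$ and $2\kappa_R$. By Eq. (4), $H_u^\dagger H_d=(\epsilon H^*)^\dagger h$. Only the heavy doublet therefore propagates in these two graphs, and they carry the same factor $\cos\beta$ as the tree vertex.

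In the basis of squark mass eigenstates the sum is

$$
\begin{aligned}
(16\pi^2)^2(\Gamma_2)_{ij}={}&4(Y_d)_{ij}\left[(2g_3^4-\kappa^2)G(a_i,b_j)+\kappa\kappa_LT(a_i,b_j)+\kappa\kappa_RT(b_j,a_i)\right]\\
&+2\kappa_R\sin^2\!\beta\,(Y_uY_u^\dagger Y_d)_{ij}\left[T(0,b_j)-T(m_A^2,b_j)\right]\\
&+2\sum_k(Y_u)_{ik}(Y_u^\dagger Y_d)_{kj}\left[(\kappa-\kappa_R)E(m_A^2,c_k,b_j)+\kappa_RE(c_k,m_A^2,b_j)\right].
\end{aligned} \tag{12}
$$

In Eq. (5) these terms are weighted by

$$
\tau_{ij}={\rm Im}\left[(Y_d)_{ij}(Y_d^{-1})_{ji}\right],\qquad
\tau'_{kj}={\rm Im}\left[(Y_u^\dagger Y_d)_{kj}(Y_d^{-1}Y_u)_{jk}\right], \tag{13}
$$

with no sums. The weights obey $\sum_i\tau_{ij}=\sum_j\tau_{ij}=\sum_j\tau'_{kj}=0$. In the first line of Eq. (12) we may therefore drop any function of $a$ alone or of $b$ alone. In the other lines we may drop anything independent of $b$. The differences that remain are ultraviolet convergent, which justifies working in four dimensions.

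The square of $\Gamma_1$ in Eq. (5) adds $-4\kappa_L\kappa_R\,\ell(a_i)\ell(b_j)$ to the coefficient of $\tau_{ij}$. It adds $-2\kappa_R\sin^2\!\beta\,[\ell(0)-\ell(m_A^2)]\,\ell(b_j)$ to the coefficient of $\tau'_{kj}$. We combine these with Eq. (12) by means of Eq. (10).

To evaluate $G$ and $T$, put $x=b/a$ and

$$
f(x)=x\int_0^\infty\frac{\ln(1+u)\,du}{u(u+x)}=\frac{\pi^2}{6}-{\rm Li}_2(1-x).
$$

The second form follows from $f(0)=0$ and $f'(x)=\ln x/(x-1)$. Define also

$$
F(x)=\frac12\left[\frac{f(x)}{x}+xf(1/x)\right],\qquad
\tilde F(x)=\frac{x-1}{2}\left[\frac{f(x)}{x}+f(1/x)\right], \tag{14}
$$

which satisfy $x\tilde F'=F$. Integrating first over the smaller of $s$ and $t$ gives $G={\rm const}-\frac12\ln ab-F(x)$.

Now let ${\cal D}=\partial^2/\partial\ln a\,\partial\ln b$, and consider

$$
p(x)\equiv{\cal D}T=\int\frac{a\,ds}{(s+a)^2}\,\frac{b\,dt}{(t+b)^2}\,\rho(t/s).
$$

This is an average of $\rho$. It increases from 0 to 1, with $p(1)=\frac12$. Because $z\rho'(z)=\frac12\min(z,1/z)$, we have $xp'={\cal D}G=(x\partial_x)^2F$. Hence

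$$
p(x)=\frac12+xF'(x)=\frac12\left[1+xf(1/x)-\frac{f(x)}x-\ln x\right], \tag{15}
$$

and $T=-\frac14\ln^2x-\tilde F(x)$ up to terms that drop out.

Collecting everything, we obtain the main result:

$$
\boxed{\;(16\pi^2)^2\,\theta=\sum_{ij}\tau_{ij}\,\Phi(b_j/a_i)+\sum_{kj}\tau'_{kj}\,\Psi(c_k,b_j)\;} \tag{16}
$$

The two functions are

$$
\begin{aligned}
\Phi(x)={}&-4C_0F(x)-(C_L+C_R)\ln^2x-4(C_L-C_R)\tilde F(x),\\
\Psi(c,b)={}&2(\kappa-\kappa_R)E(m_A^2,c,b)+2\kappa_RE(c,m_A^2,b)\\
&-2\kappa_R\sin^2\!\beta\left[T(b,0)-T(b,m_A^2)\right],
\end{aligned} \tag{17}
$$

with

$$
C_0=2g_3^4-\kappa^2,\qquad C_L=\kappa_L(\kappa-\kappa_R),\qquad C_R=\kappa_R(\kappa-\kappa_L). \tag{18}
$$

Equation (16) is the complete two loop θ in the limit described in Section 1, with no expansion in mass insertions. Partial fractions reduce $E$ to the standard two loop vacuum integral $I$ [14]. Up to an irrelevant constant in $E$,

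$$
\begin{aligned}
2ab\,E(a,c,b)={}&c\,I(0,0,c)-(c-a)I(0,a,c)-(c-b)I(0,b,c)\\
&+(c-a-b)I(a,b,c)-ab(\ln a-1)(\ln b-1).
\end{aligned} \tag{19}
$$

One might hope that the terms in $\Phi$ cancel for some spectrum. The first sum in Eq. (16) depends on $\Phi$ only through

$$
{\cal K}(x)\equiv{\cal D}\Phi=4\left[C_0\,xp'(x)+C_L\,p(x)+C_R\,(1-p(x))\right]. \tag{20}
$$

All three coefficients in Eq. (18) are positive when $g_3\ge g_2,g'$. *The three terms therefore add with the same sign for every ratio of squark masses.* At $x=1$, Eq. (15) gives $p'=\pi^2/6-3/2$, and setting $g'=0$ yields Eq. (1).

The calculation can be checked in four ways.

1. The general two loop Yukawa beta function contains the terms $2Y^cY^{b\dagger}Y^aY^{c\dagger}Y^b-2\lambda_{abcd}Y^bY^{c\dagger}Y^d$ [15]. Our crossed and quartic graphs equal these structures times $-G$ and $+E$. Both integrals grow as $\ln(\Lambda^2/\tilde m^2)$ with the cutoff, which reproduces both coefficients.

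2. The gaugino terms of Eq. (7) contribute $-4t_{H_d}^2$ to the one loop beta function of $Y_d$. Vector bosons give $-3(t_Q^2+t_d^2)$, and gaugino self-energy graphs give $t_Q^2+t_d^2+2t_{H_d}^2$. The total is the supersymmetric value $-2(t_Q^2+t_d^2+t_{H_d}^2)$.

3. Graph (d) and the square of $\Gamma_1$ are separately infrared divergent. Their sum involves $T(b,0)$, which is infrared finite, as a matching correction must be.

4. For $b\gg a$ the squarks can be removed in two steps, as in Ref. [16]. Removing $\tilde d$ rescales the Higgs vertex by $1+2\kappa_R\ell(b)/16\pi^2$, but rescales the vertex $\tilde Qd\tilde H_d$ by $1+2\kappa\,\ell(b)/16\pi^2$. The latter then enters the first term of Eq. (7). This gives ${\cal K}=4\kappa_L(\kappa-\kappa_R)$, in agreement with Eq. (20).

The last check also explains the effect. Squark masses spoil the supersymmetric equality of the Higgs and higgsino couplings in a flavor-dependent way, and no R symmetry forbids this.

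Two extensions are immediate. First, at order $g^4$ every $X_L$ is a real function of the Hermitian matrix $m_Q^2$, so the reality of $m_Q^2$ and $Y_u$ was not needed. The first sum in Eq. (16) is thus the $g^4$ correction to the down quark phase in any split model. The correction to the up quark phase follows on replacing $d$ by $u$ and using

$$
\kappa=\tfrac43g_3^2+\tfrac19g'^2,\qquad \kappa_L=\tfrac34g_2^2-\tfrac1{12}g'^2,\qquad \kappa_R=\tfrac13g'^2 .
$$

Second, consider an R-symmetric model with a Dirac gluino of mass $M$, at order $g_3^4$. Placing both $\tilde Q$ and $\tilde d$ on the flavor line takes four gluino vertices, which leaves no room for the adjoint scalar. Since $\langle\lambda\lambda\rangle=0$, only graph (a) is irreducible. Its integrand acquires the factor $st/[(s+M^2)(t+M^2)]$, so ${\cal D}G$ remains positive. At $a=b=M^2$,

$$
{\cal D}G=\int_0^\infty\frac{t^2\,dt}{(t+1)^3}\int_t^\infty\frac{ds}{(s+1)^3}=\frac1{24}.
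$$

For small splittings the contribution to θ is then

$$
\theta_{\rm Dirac}\simeq\frac1{27}\left(\frac{\alpha_s}{4\pi}\right)^2{\rm Im\,Tr}\left[Y_d^{-1}\delta_LY_d\,\delta_R\right]. \tag{21}
$$

For $M>\tilde m$, comparison of the integrands shows that the coefficient is at least $(\tilde m/M)^4$ times this value.

## 3. Limits on Non-degeneracy

For numerical values we take $g_3^2=0.60$, $g_2^2=0.37$ and $g'^2=0.15$, which are appropriate to $\tilde m\sim10^8$ GeV. Then $C_0=0.093$, $C_L=0.222$ and $C_R=0.0125$.

Put $m_Q^2=\tilde m^2(1+\delta_L)$, $m_d^2=\tilde m^2(1+\delta_R)$ and $m_u^2=m_A^2=\tilde m^2$. At equal masses, Eq. (19) and the values of $I$ in Ref. [14] give

$$
c\,\partial_cE=\tfrac2{\sqrt3}{\rm Cl}_2(\pi/3)-\tfrac{\pi^2}6=-0.473 .
$$

The three logarithmic derivatives of $E$ sum to $-1$ and the outer two are equal, so $b\,\partial_bE=-0.264$. Similarly,

$$
b\,\partial_b\left[T(b,0)-T(b,m_A^2)\right]=-\int_0^1p(x)\frac{dx}x=\frac12-\frac{\pi^2}6 .
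$$

The leading terms of the two sums in Eq. (16) are therefore

$$
\begin{aligned}
\theta\simeq{}&2.1\times10^{-5}\;{\rm Im\,Tr}\left[Y_d^{-1}\delta_LY_d\,\delta_R\right]\\
&-(1.7-0.2\sin^2\!\beta)\times10^{-5}\;{\rm Im\,Tr}\left[Y_d^{-1}Y_uY_u^\dagger Y_d\,\delta_R\right].
\end{aligned} \tag{22}
$$

In the down quark mass basis the first trace is $\sum_{ij}(m_j/m_i)\,{\rm Im}(\delta_L^{ij}\delta_R^{ji})$. Barring cancellations between its terms, $|\theta|<10^{-10}$ requires

$$
|{\rm Im}\,\delta_L^{13}\delta_R^{31}|\lesssim5\times10^{-9},\qquad
|{\rm Im}\,\delta_L^{23}\delta_R^{32}|\lesssim1\times10^{-7},\qquad
|{\rm Im}\,\delta_L^{12}\delta_R^{21}|\lesssim2\times10^{-7}. \tag{23}
$$

The second trace needs no left-handed splitting. For a top Yukawa coupling near 0.6 and a generic phase, it limits $\delta_R^{13}$ alone to a few times $10^{-6}$.

For comparison, the one loop gluino graph multiplies $(Y_d)_{ij}$ by

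$$
\frac{2\alpha_s}{3\pi}MX\int\frac{s\,ds}{(s+a_i)(s+b_j)(s+M^2)},
$$

where $M$ is now the Majorana mass and $X$ is the left-right mixing parameter. This produces the first trace in Eq. (22), with coefficient $\alpha_s/18\pi\simeq8\times10^{-4}$ when $M=X=\tilde m$. For $M\ll\tilde m$ the coefficient is $(2\alpha_s/9\pi)MX/\tilde m^2$. The two loop term dominates once $MX/\tilde m^2<6\times10^{-3}$, and further splitting of the spectrum does not reduce it.

The limits (23) refer to a basis that depends on the Nelson-Barr parameters. It is natural to ask whether some choice of $Y_0$ and $w$ could make θ insensitive to the real soft masses. We now show that the data exclude this.

Let $J$ be the magnitude of the Jarlskog invariant, $r=m_s/m_b$ and $\xi^2=|V_{ub}|^2+|V_{cb}|^2$. We use only

$$
\frac{J}{|V_{ub}V_{cb}|}\ge0.19,\quad \xi\le0.05,\quad
\frac{\xi\,|V_{ud}V_{cd}|}{|V_{ub}V_{cb}|}\le64,\quad
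0.017\le r\le0.023,\quad \frac{m_d}{m_s}\le0.06 . \tag{24}
$$

The measured values [17] are about 0.20, 0.042, 59, 0.019 and 0.05. The ranges allow for their slow running.

The claim is the following. *Take any $Y_0$, $Y_u$ and $w$ consistent with Eq. (24), and any positive $a,b,\epsilon_L,\epsilon_R$ with $ae^{\epsilon_L}\le2b$. Set $m_{\bar q}^2=b$. Then there are real matrices $m_Q^2$ and $m_{\bar d}^2$, with eigenvalues $(a,a,ae^{\epsilon_L})$ and $(b,b,be^{\epsilon_R})$, for which Eq. (16) gives*

$$
|\theta|\ge2\times10^{-7}\,\epsilon_L\epsilon_R . \tag{25}
$$

To prove this, note from Eq. (3) that

$$
S\equiv Y_dY_d^\dagger=Y_0Y_0^T-yy^\dagger,\qquad y=\frac{Y_0w}{\sqrt{1+w^\dagger w}} .
$$

Write $y=y_1+iy_2$, choosing its phase so that $|y_1|\ge|y_2|$. Then $\Omega\equiv{\rm Im}\,S=y_1y_2^T-y_2y_1^T$, which is non-zero because $J\ne0$. Let $\Pi$ be the real plane orthogonal to $y_1$, and define

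$$
\sigma=\max_{v\in\Pi}\frac{|v|\,|\Omega v|}{v^TSv}. \tag{26}
$$

Let $v$ be a unit vector at which the maximum is attained. We have $|y^\dagger v|^2=(y_2\cdot v)^2\le|\Omega v|$, and so

$$
\eta\equiv\frac{v^TSv}{|Y_0^Tv|^2}\ge\frac1{1+\sigma}.
$$

Choose the heavy eigenvector of $m_{\bar d}^2$ along $Y_0^Tv$. By Eq. (3),

$$
m_d^2=b\left[1+\eta\,(e^{\epsilon_R}-1)P_R\right],\qquad
P_R=\frac{Y_d^\dagger vv^TY_d}{v^TSv}.
$$

Since $\eta\le1$ and the logarithm is concave, the logarithmic splitting of $m_d^2$ is at least $\eta\epsilon_R$.

The unit vector $e=\Omega v/|\Omega v|$ is orthogonal to $v$. Choose the heavy eigenvector of $m_Q^2$ to be $(v\pm e)/\sqrt2$, with projector $P_\pm$. Then

$$
{\rm Im\,Tr}\left[Y_d^{-1}P_\pm Y_dP_R\right]=\frac{v^TP_\pm\Omega v}{v^TSv}=\pm\frac\sigma2 .
$$

Each mass matrix has only two distinct eigenvalues. The first sum in Eq. (16) is therefore exactly $\pm\frac\sigma2\int{\cal K}\,d\ln a\,d\ln b$, integrated between them. The second sum does not involve $m_Q^2$, so it is the same for both signs.

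Throughout the region of integration $x\ge\frac12$. Equation (15) gives $p(\frac12)=0.4007$, so ${\cal K}\ge1.6\,C_L$ there. For at least one of the two signs,

$$
|\theta|\ge\frac{0.8\,C_L}{(16\pi^2)^2}\,\frac{\sigma}{1+\sigma}\,\epsilon_L\epsilon_R . \tag{27}
$$

It remains to bound $\sigma$. Normalize the largest eigenvalue of $S$ to one. With $r_d=m_d/m_b$, and with $P_b$, $P_d$ the projectors on the mass eigenstates,

$$
S=r^2+(1-r^2)P_b-(r^2-r_d^2)P_d .
$$

Write the unit eigenvector of $P_b$ as $z_1+iz_2$, with its phase chosen so that $z_1\perp z_2$ and $\zeta\equiv|z_2|\le|z_1|$. A real antisymmetric matrix acts as the cross product with an axial vector. The axial vector of ${\rm Im}\,P_b$ is orthogonal to $z_1$ and has length $\zeta\sqrt{1-\zeta^2}$. That of ${\rm Im}\,P_d$ has length at most $\frac12$, and we call the magnitude of its component along $z_1$ $\nu$.

Take a unit vector $v_0\in\Pi$ orthogonal to $z_1$. It satisfies $v_0^TSv_0\le r^2+\zeta^2$. Also $|\Omega v_0|$ is at least the component of the axial vector of $\Omega$ along $z_1$. Hence

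$$
\sigma\ge\frac{(r^2-r_d^2)\,\nu}{r^2+\zeta^2}. \tag{28}
$$

For a second bound, use orthonormal coordinates $(x_1,x_2)$ on $\Pi$, with the first axis along the null vector $y_1\times y_2$ of $\Omega$. Then $|v||\Omega v|\ge\|\Omega\|\,|x_1x_2|$. Evaluating in a basis containing $v_0$ shows that the form $v^TSv$ on $\Pi$ has determinant $\Delta\le r^2+\zeta^2$. The two extreme values of $x_1x_2/v^TSv$ have product $-1/(4\Delta)$, so one of them has magnitude at least $1/(2\sqrt\Delta)$. Therefore

$$
\sigma\ge\frac{\|\Omega\|}{2\sqrt\Delta}\ge\frac{(1-r^2)\,\zeta\sqrt{1-\zeta^2}-r^2/2}{2\sqrt{r^2+\zeta^2}} . \tag{29}
$$

Finally, $\nu$ and $\zeta$ cannot both be small. A real rotation takes us to the up quark mass basis, where $J=|{\rm Im}[(P_d)_{12}(P_b)_{21}]|$. In this basis the part of $z_1$ transverse to the third axis has length at most $\xi$. It follows that

$$
|{\rm Im}(P_b)_{12}|\le\zeta\xi,\qquad
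|{\rm Im}(P_d)_{12}|\le\nu+\frac{\xi}{2\sqrt{1-\zeta^2}} .
$$

Using $|(P_b)_{12}|=|V_{ub}V_{cb}|$ and $|(P_d)_{12}|=|V_{ud}V_{cd}|$, Eq. (24) gives

$$
0.19\le\nu+\frac{0.025}{\sqrt{1-\zeta^2}}+64\,\zeta . \tag{30}
$$

There are three cases.

- If $\zeta\le0.002$, then $\nu\ge0.0369$, and Eq. (28) gives $\sigma\ge0.036$.
- If $0.002\le\zeta\le0.1$, the right side of Eq. (29) exceeds the increasing function $(0.994\,\zeta-0.00027)/(2\sqrt{0.023^2+\zeta^2})$, which is at least 0.037.
- If $0.1\le\zeta\le1/\sqrt2$, the right side of Eq. (29) exceeds 0.3.

In every case $\sigma/(1+\sigma)>1/30$, and Eq. (27) gives Eq. (25).

## 4. Discussion

Removing all R violation relaxes the degeneracy requirement of Ref. [4] by a factor of only about forty. With anarchic squark masses and generic Nelson-Barr parameters, Eq. (22) gives θ of order $10^{-2}$ times the product of the splittings, however heavy the squarks are. Equation (25) is much weaker than this generic estimate, but it covers every parameter point of the minimal model. No such point tolerates arbitrary real splittings of order one.

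The result also shows what does work. Both sums in Eq. (16) vanish if $m_d^2$ is proportional to the identity, as it is to high accuracy in gauge mediation. The first sum also vanishes if $Y_d$ is triangular in the squark mass basis, since then $\tau_{ij}=0$. The second vanishes as well if, in addition, $Y_u$ is diagonal in that basis. This is alignment of the kind used by Barr [8].

The model of Ref. [11] has a horizontal $U(1)$ that makes its Yukawa matrices triangular, and we do not claim to exclude it. Whatever misalignment remains in that model, however, enters θ through the first sum in Eq. (16) and its up quark counterpart. These terms carry no factor of the gaugino mass, so the horizontal symmetry alone must control them.

Our calculation omits three loop terms and terms of second order in the down-type Yukawa couplings. The latter may matter at large $\tan\beta$. For Dirac gauginos we have computed only the $g_3^4$ term, since the electroweak terms depend on the extended Higgs sector. The omitted terms depend differently on the couplings and could cancel ours only by tuning. Within these limits, the minimal supersymmetric Nelson-Barr model needs degeneracy or alignment whether or not it has an R symmetry.
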